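# The valence quark mass dependence of the chiral condensate for a lattice Dirac operator: a proof of universality

Claude

*Autonomous unpublished manuscript*

**Abstract**

The valence quark mass dependence of the chiral condensate is expected to follow a universal curve, obtained from a random matrix model without space-time. In this letter we prove that this curve holds for the quenched staggered Dirac operator with independent Gaussian $n\times n$ links on a $d$-dimensional lattice. For $d\ge3$ the only condition on the volume is $\log V\ll n$. We bound the error for any fixed index. For index zero we also obtain the joint distribution of the smallest eigenvalues. The proof rests on an exact identity, valid for any variance profile, between the condensate and the number of monomers in the ground state of a random monomer-dimer model.

---

The breaking of chiral symmetry in QCD shows itself as an accumulation of Dirac eigenvalues near zero [1]. In a finite box these eigenvalues can be resolved by varying the mass $m$ of a valence quark. Verbaarschot [2] observed that lattice data for the valence condensate $\Sigma^V(m)$ collapse onto one curve in the variable $u=mN\Sigma$, where $N$ is the number of eigenvalues and $\Sigma$ is the condensate. From the chiral Gaussian unitary ensemble (chGUE) [3] he obtained

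$$\frac{\Sigma^V}{\Sigma}=\Phi_a(u)\equiv u\,[I_a(u)K_a(u)+I_{a+1}(u)K_{a-1}(u)],\qquad a=N_f+\nu ,\tag{1}$$

for $N_f$ massless flavors and index $\nu$. The data followed the quenched curve $a=0$. That a local Dirac operator obeys (1) was a conjecture.

The conjecture has since been confirmed in simulations [4]. It has also been derived from partially quenched chiral perturbation theory [5] and is supported by $\sigma$-models for fermions with random links [6]. These arguments assume an effective theory or a saddle-point approximation. Universality at the origin of the spectrum, the hard edge, has been established for invariant ensembles [7], for the chGUE with a deterministic term [8], and for dense [9] or sparse [10] matrices with independent entries. All of these are mean-field models.

For local operators there has been much recent progress in the bulk of the spectrum. For Hermitian band matrices in $d\ge3$ it covers band widths $W\ge N^\varepsilon$ [11], and in $d=2$ delocalization is known for $W\ge(\log N)^{1+\varepsilon}$ [12]. Bulk statistics have also been obtained for the weakly disordered Anderson model [13] and for non-Hermitian block band matrices in $d=1$ [14]. We know of no proof of (1) for a nearest-neighbor operator on a growing lattice. Here we give one, for a block size $n\sim W^d$ that need only exceed the logarithm of the volume when $d\ge 3$.

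Consider a periodic lattice of $V=L^d$ sites, with $L\ge4$ even. Even sites are denoted by $x\in A$, odd sites by $y\in B$, and general sites by $v$. Each link $e=(x,y)$ carries an $n\times n$ matrix $T_{xy}$ of independent complex Gaussian variables with unit variance. This measure is gauge invariant and absorbs the staggered phases. An index $\nu\ge0$ is introduced by giving one even site $n+\nu$ colors. The Dirac operator and the valence condensate are

$$D=\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix},\qquad \Sigma^V(m)=\frac1N\Big\langle\sum_j\frac{2m}{\lambda_j^2+m^2}\Big\rangle ,\tag{2}$$

where $\lambda_1^2\le\lambda_2^2\le\dots$ are the eigenvalues of $T^\dagger T$. We put $N=nV$, $\Sigma=(2dn)^{-1/2}$ and $u=mN\Sigma$.

The geometry enters through the largest resistance $R$ between two sites when every link is a unit resistor. Equivalently, $R$ is the best constant in $|f_v-f_{v'}|^2\le R\sum_{(x,y)}|f_x-f_y|^2$. It is of order $L$ for $d=1$, of order $\log L$ for $d=2$, and of order one for $d\ge3$ [15]. Our small parameter is

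$$\delta=\sqrt{\frac{R\log N}{n}} .\tag{3}$$

We prove the following two results.

**A.** *Fix $d$ and $\nu$. If $\delta$ is small enough, then uniformly for $0<u\le\delta^{-1}\log N$,*

$$\frac{\Sigma^V(m)}{\Sigma}=\Phi_\nu(u)\,\big(1+O(\delta)\big)+O\big(u^{-1}N^{-5}\big).\tag{4}$$

**B.** *Let $\nu=0$ and $\delta\to0$. For any fixed $j$, the joint distribution of $N\Sigma\lambda_1,\dots,N\Sigma\lambda_j$ converges to the microscopic limit of the chGUE.*

Since $\Sigma^V/m$ is a Stieltjes transform of the density of $\lambda^2$, result A also gives vague convergence of the microscopic spectral density. In four dimensions both results hold as $n\to\infty$ for any volume $V=e^{o(n)}$. Below, $c$ and $C$ are positive constants independent of $n$, $L$ and $m$.

We first replace the Dirac operator by a classical ground state problem. This step is exact. It holds on any finite bipartite graph, with $n_v\ge1$ colors and a mass $m_v>0$ at site $v$, and variance $J_e>0$ on link $e$.

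Add a site $*$, joined to every $v$ by a link with $J_{v*}=m_v$. Give each link an independent gamma process $g_e(s)$. This process has stationary independent increments, $g_e(s)$ has density $t^{s-1}e^{-t}/\Gamma(s)$, and $g_e(s)=0$ for $s\le0$. In particular, $g_e(1)<g_e(2)<\dots$ are the points of a Poisson process of unit rate.

A *flow* is a set of integers $k_e\ge0$ with $(\partial k)_v\equiv\sum_{e\ni v}k_e=n_v$ for all $v\ne*$. It places $k_e$ dimers on each original link and $\ell_v=k_{v*}$ monomers at $v$. Its energy is

$$\sum_e\ \sum_{j=1}^{k_e}\log\big(g_e(j)/J_e\big).\tag{5}$$

The ground state is almost surely unique. By the duality theorem for minimum cost flows [16], $k$ is the ground state if and only if there are numbers $r_v>0$, with $r_*=1$, such that

$$g_e(k_e)\le q_e\le g_e(k_e+1),\qquad q_e\equiv J_e\,r_vr_{v'},\tag{6}$$

for every link $e=(v,v')$. We call such an $r$ a *potential*. Let $M=\sum_y\ell_y$ be the number of monomers on odd sites in the ground state. For equal masses we will show that

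$$\Big\langle\sum_j\frac{m^2}{\lambda_j^2+m^2}\Big\rangle=\langle M\rangle .\tag{7}$$

An approximate relation between chiral hopping models and optimal dimer coverings is known at strong disorder [17]. We have not found the exact identity (7) in the literature.

To prove it, introduce heights $h_x=\log r_x$, $h_y=-\log r_y$ and $h_*=0$. Each inequality in (6) bounds the height at one end of a link from below by the height at the other end plus a constant. For an even site this is the left inequality, which is void if $k_e\le0$. For an odd site it is the right inequality.

Take $o=*$ as a root. Every site is connected to $o$ by a chain of such bounds, because every even site has an occupied link and every odd site is linked to $*$. There is therefore a smallest $h$ with $h_o=0$, which we call the *extremal potential*. It is characterized by a spanning tree $F$, directed towards $o$, on which the bounds are equalities. Almost surely there is no further equality. Such trees are standard in the assignment problem (see [16], and [18] for recent work on that problem).

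Write $e(v)=(v,F(v))$ for the link of $F$ that leaves $v$. A link outside $F$ satisfies (6) with probability $p(k_e,q_e)$, where $p(k,q)=q^ke^{-q}/\Gamma(k+1)$. The densities of $\log g(k)$ and $\log g(k+1)$ at $\log q$ are $k\,p(k,q)$ and $q\,p(k,q)$. The map from the heights to their differences along $F$ has unit Jacobian. Hence the ground state and the extremal potential have the joint distribution

$$\prod_e p(k_e,q_e)\ \sum_F\ \prod_{x\neq o} k_{e(x)}\prod_{y\neq o} q_{e(y)}\ \prod_{v\ne o}dh_v .\tag{8}$$

On the random matrix side, let $m_A$ and $m_B$ be the diagonal mass matrices. Given $T$, let $\phi$ be a complex Gaussian field on the even sites with covariance $(m_A+Tm_B^{-1}T^\dagger)^{-1}$. We claim that *the variables $r_x=|\phi_x|^2$ have the same joint distribution as the extremal potential on the even sites.* The analogous site masses of an eigenvector were studied in [14] for $d=1$.

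A column $t$ of $T$ at site $y$ has the diagonal covariance $C_y$ with entries $J_{xy}$. In the density of $\phi$ it contributes a factor $\exp(-|t^\dagger\phi|^2/m_y)$. This factor has mean $m_y/s_y$, where $s_y=m_y+\sum_xJ_{xy}r_x$, and it changes the covariance of $t$ to $C_y'=C_y-C_y\phi\phi^\dagger C_y/s_y$.

The normalization $\det(m_A+Tm_B^{-1}T^\dagger)$ is affine in each $tt^\dagger$. By the mixed characteristic polynomial formula [19], its average with the new covariances is

$$\prod_y\Big(1+\frac{\partial_{z_y}}{m_y}\Big)^{n_y}\det\Big(m_A+\sum_yz_yC'_y\Big)\Big|_{z=0}.\tag{9}$$

Put $s_x=m_x+\sum_yJ_{xy}z_y$ and $z_*=1$. Taking Schur complements and using the directed matrix-tree theorem gives

$$\det\Big(m_A+\sum_yz_yC_y'\Big)=\frac{\prod_xs_x^{n_x-1}}{\prod_ys_y}\det\begin{pmatrix}s_x\delta_{xx'}&-J_{xy'}z_{y'}\\-J_{x'y}r_{x'}&s_y\delta_{yy'}\end{pmatrix}
=\frac{\prod_xs_x^{n_x-1}}{\prod_ys_y}\sum_F\prod_xJ_{e(x)}z_{F(x)}\prod_yJ_{e(y)}r_{F(y)} .\tag{10}$$

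The remaining factor in the density of the $r_x$ is $\prod_xr_x^{n_x-1}e^{-m_xr_x}/(n_x-1)!$. With $[z^n]$ denoting a Taylor coefficient, we insert

$$\frac{n!}{s^{n+1}}=\int_0^\infty r^ne^{-sr}dr,\qquad \frac{(m+\partial_z)^nf(0)}{n!}=[z^n]\,e^{mz}f(z),\qquad \frac{s^{n-1}}{(n-1)!}=[z^n]\,ze^{sz},$$

the first two at odd sites and the last at even sites. The density becomes

$$\int\prod_ydr_y\prod_{v\neq *}r_v^{n_v-1}\,e^{-\sum_eq_e}\ \Big[\prod_{v\neq *}z_v^{n_v}\Big]\ e^{\sum_e\zeta_e}\sum_F\prod_x\zeta_{e(x)}\prod_yq_{e(y)},\qquad\zeta_e=J_ez_vz_{v'} .\tag{11}$$

Now $\zeta e^\zeta=\sum_kk\zeta^k/k!$, and $\prod_v r_v^{n_v}\prod_e J_e^{k_e}=\prod_e q_e^{k_e}$ for every flow. So (11) is the marginal of (8), as claimed.

The mass $m_x$ of an even site enters (8) only through $p(\ell_x,m_xr_x)$. Differentiating the total probability gives $\langle\ell_x\rangle=m_x\langle r_x\rangle$. For equal masses the sum over $x$ reads $\nu+\langle M\rangle=\langle{\rm tr}\,m^2(m^2+TT^\dagger)^{-1}\rangle$, with $\nu=\sum_xn_x-\sum_yn_y$. This is (7).

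We return to the lattice, with $J_e=1$, and put $b=n/2d$, so that $u=mV\sqrt b$. In the *massless problem* the site $*$ is omitted. Its potentials can be rescaled by the chiral transformation $r_x\to tr_x$, $r_y\to r_y/t$. We call a potential *flat* if

$$|\log(r_xr_y/b)|\le\epsilon\qquad\text{for all }x\in A,\ y\in B,\tag{12}$$

whether or not $x$ and $y$ are neighbors. Both results follow from this statement of long-range order.

**C.** *For each $\kappa>0$ there is a constant $C$ such that the following holds with $\epsilon=C\delta$ when $\delta$ is small enough. Let $n_v=n+\sigma_v$ with integers $\sigma_v$ satisfying $\sum_x\sigma_x=\sum_y\sigma_y$ and $\sum_v|\sigma_v|\le3\delta^{-1}\log N$. Then, with probability at least $1-N^{-\kappa}$, the massless problem has a ground state and all its potentials are flat.*

Let us first derive A from C. Let $(k,\ell,r)$ solve the massive problem. Let $(k',r')$ solve the massless problem with $n_v$ replaced by $n_v-\ell'_v$, for prescribed monomer numbers $\ell'$. Define

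$$S=\{x:r_x<r_x'\}\cup\{y:r_y>r_y'\}.$$

By (6), $k_e\le k'_e$ on links with $x\in S$, $y\notin S$, and $k_e\ge k_e'$ on links with $x\notin S$, $y\in S$. Write $\Delta(\cdot)$ for the sum of $\ell-\ell'$ over a set of sites. Summing the constraints with opposite signs on the two sublattices gives

$$\Delta(S\cap A)\ge\Delta(S\cap B),\qquad\Delta(A)=\Delta(B).\tag{13}$$

Suppose that $g_{v*}(\ell'_v)<mr'_v$ for all $v$. On $A\setminus S$ and on $S\cap B$ we have $r_v\ge r_v'$, so (6) gives $\ell_v\ge\ell_v'$ there. Then (13) yields $M\ge\sum_y\ell'_y$. Suppose instead that $g_{v*}(\ell_v'+1)>mr'_v$ for all $v$. Then $\ell_v\le\ell'_v$ on $S\cap A$ and on $B\setminus S$, and (13) yields $M\le\sum_y\ell_y'$.

The points $g_{x*}(i)$ of all even sites form a Poisson process of rate $V/2$. We order them as $2\xi_1/V<2\xi_2/V<\dots$, and define $\xi_j'$ likewise for the odd sites. Let $\ell^{(j)}$ count, site by site, the first $j+\nu$ even points and the first $j$ odd points. It is independent of the processes on the lattice links. Thus C applies to $\ell'=\ell^{(j)}$ for all $j\le j_0\equiv\lceil\delta^{-1}\log N\rceil$.

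If $4\xi_{j+\nu}\xi_j'<u^2e^{-\epsilon}$, a flat potential for $\ell^{(j)}$ can be rescaled to satisfy the first condition above, so $M\ge j$. If $4\xi_{j+\nu}\xi'_j>u^2e^{\epsilon}$, a flat potential for $\ell^{(j-1)}$ can be rescaled to satisfy the second, so $M<j$. For $1\le j\le j_0$ we conclude that

$$\Pr(4\xi_{j+\nu}\xi'_j<u^2e^{-\epsilon})-N^{-\kappa}\le\Pr(M\ge j)\le\Pr(4\xi_{j+\nu}\xi'_j\le u^2e^{\epsilon})+N^{-\kappa}.\tag{14}$$

For $j\ge j_0\ge u$ the probabilities involving $\xi$ are at most $2e^{-cj}$, and $e^{-cj_0}\le N^{-c/\delta}$. Since $M\le N$, the terms with $j>j_0$ contribute at most $N\Pr(M\ge j_0)$ to $\langle M\rangle$. With $\kappa=7$ all these errors are $O(N^{-5})$.

The product $\xi_{j+\nu}\xi'_j$ of independent gamma variables has density $2t^{j-1+\nu/2}K_\nu(2\sqrt t)/\Gamma(j)\Gamma(j+\nu)$. The sum over $j\ge1$ is $2I_\nu(2\sqrt t)K_\nu(2\sqrt t)$. Therefore

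$$\sum_{j\ge1}\Pr(4\xi_{j+\nu}\xi'_j\le u^2)=\int_0^us\,I_\nu(s)K_\nu(s)\,ds=\frac u2\,\Phi_\nu(u),\tag{15}$$

where the last equality follows by differentiation from the Bessel recursions. The logarithmic derivative of (15) with respect to $\log u$ lies between 0 and 2. So (14) gives $\langle M\rangle=\frac u2\Phi_\nu(u)(1+O(\delta))+O(N^{-5})$. By (7), $\Sigma^V/\Sigma=2\langle M\rangle/u$, which proves A.

We now prove C, in five steps. The difficulty is the sum over trees in (8). As in the hyperbolic $\sigma$-model [20], it is positive but nonlocal, and it works against the convexity of the action. We call a probability *negligible* if it can be made smaller than any prescribed power of $1/N$ by taking the constants large and then $\delta$ small. Since $n/R=\delta^{-2}\log N$, this includes $N^Ce^{-cn/R}$ and $N^Ce^{-cn}$.

i) We begin by making the flows continuous. For a real link field $\alpha$, *problem $\alpha$* is the massless problem with $k_e\in\alpha_e+\mathbb Z$, $k_e>-1$ and $\partial k=\partial\alpha$. In (5), $j$ then runs over the positive members of $k_e,k_e-1,\dots$. Criterion (6) is unchanged.

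Let $\mathcal C=\ker\partial$. If the links are oriented from $A$ to $B$, this is the space of conserved currents. Choose $\alpha$ uniformly in $b+\mathcal C$ modulo integer currents, so that $\partial k=n$. Choose the root $o$ uniformly among the $V$ sites. A flow exists, because the conserved current $b-\alpha$ can be rounded to an integer one [16].

The extremal potential also exists. Let $S$ be the set reached from a given site by chains of bounds. Every link leaving $S$ starts at an even site and has $k_e\le0$, so $n(|S\cap A|-|S\cap B|)\le0$. The number of such links is $2d(|S\cap A|-|S\cap B|)$. Hence there are none, and $S$ is the whole lattice.

Formula (8) holds whenever all $k_e>0$. For $-1<k\le0$ we have $\Pr(g(k+1)\ge q)\le p(k,q)$. So (8) is an upper bound in general, with $k_{e(x)}$ replaced by its positive part.

We use the variables $X=(\tau,\eta)$, where $\tau_e=\log(q_e/b)$ and $\eta_e=k_e/b-1$. Then $\eta\in\mathcal C$ and $\tau\in\mathcal C^\perp$. Up to a constant factor, the density of $X$ is at most $e^{-U}$, with equality if all $k_e>0$, where

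$$U=U_0-\log\mathcal D,\qquad U_0=\sum_e\big[b(e^{\tau_e}-\tau_e)+\log\Gamma(k_e+1)\big],\qquad\mathcal D=\sum_{o,F}\ \prod_{v\ne o}w_{vF(v)} .\tag{16}$$

The rates are $w_{xy}=(1+\eta_e)_+$ and $w_{yx}=e^{\tau_e}$.

Except with negligible probability, $|g_e(s)-s|\le C\sqrt{n\log N}$ for all $e$ and $0\le s\le2n$. Since $k_e\le n+2d$, (6) then gives $|e^{\tau_e}-1-\eta_e|\le C\delta$, and so $\tau_e\le\log4d$. Multiplying by $\tau_e$ and using $\tau\perp\eta$, we also find $\sum\tau_e(e^{\tau_e}-1)\le C\delta\sum|\tau_e|$. Now $\tau(e^\tau-1)\ge\tau^2/(1+|\tau|)$, which is convex in $|\tau|$. By Jensen's inequality the link average $\bar\tau$ satisfies $|\bar\tau|\le C\delta$.

We fix such a value of $\bar\tau$. Let $\Omega$ be the convex set of all $X$ with this average, with $\tau_e\le\log 4d$ and with $k_e>-1$. Let $X_0$ be the constant configuration $(\bar\tau,0)$, and put $\Omega_s=\{X\in\Omega:\|X-X_0\|_\infty\le s\}$. Then $\Omega=\Omega_{CV}$. On the window $\mathcal W=\Omega_{1/20}$ all rates lie between $e^{-0.1}$ and $e^{0.1}$.

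ii) Next we bound the sum over trees. Define $(\mathcal Lf)_v=\sum_{v'}w_{vv'}(f_v-f_{v'})$. By the matrix-tree theorem, $\mathcal D$ is the determinant of $\mathcal L$ on functions modulo constants. For $X\in\mathcal W$, let $\pi>0$ solve $\pi\mathcal L=0$ with $\sum_v\pi_v=V$, and put $\Theta=\log(\max\pi/\min\pi)$. For a directed link $a=(v,v')$ write $\nabla_af=f_v-f_{v'}$.

Let $f^v$ solve $\mathcal Lf^v=\mathbf 1_v-\pi_v/V$. Because $\pi\mathcal L=0$,

$$\frac12\sum_{a=(v',v'')}\pi_{v'}w_a(\nabla_af^v)^2=\pi_v\Big(f^v_v-\frac1V\sum_{v'}\pi_{v'}f^v_{v'}\Big).$$

If $\Theta\le3$, the left side is at least $c|\nabla f^v|^2$, and the right side is at most $C\sqrt R\,|\nabla f^v|$. Applying the variation of $\pi\mathcal L=0$ to $f^v$ gives $d\pi_v=-\sum_{a=(v',v'')}\pi_{v'}\,dw_a\nabla_af^v$. In Euclidean norms we obtain

$$|\nabla f^v|\le C\sqrt R,\qquad|\partial_X\log\pi_v|\le C\sqrt R\qquad(X\in\mathcal W,\ \Theta\le3).\tag{17}$$

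Let $\mathcal S=\{X\in\mathcal W:\Theta\le1\}$; it contains $X_0$. Take $X\in\mathcal S$ and an *arbitrary* $X'\in\Omega$. Then $\mathcal D(X')/\mathcal D(X)=\det(1+\mathcal K)$, where $\mathcal K_{aa'}=(\nabla_af^{v})(w'-w)_{a'}$ and $v$ is the starting point of $a'$. For any real matrix, $\log|\det(1+\mathcal K)|\le{\rm tr}\,\mathcal K+\frac12{\rm tr}\,\mathcal K^T\mathcal K$. Hence

$$\log\frac{\mathcal D(X')}{\mathcal D(X)}\le\sum_a(w'-w)_a\frac{\partial\log\mathcal D}{\partial w_a}+CR\,|w'-w|^2 .\tag{18}$$

Since $\mathcal D$ is multilinear with positive coefficients, $0\le w_a\,\partial\log\mathcal D/\partial w_a\le1$. Define

$$Q=\sum_e\big[e^{\tau'_e-\tau_e}-1-(\tau'_e-\tau_e)+(\eta_e'-\eta_e)^2\big].$$

Because $\tau'_e\le\log4d$, we have $|w'-w|^2\le CQ$. The deviations of the $(w'-w)_a$ from their linearizations in $X'-X$ also sum to at most $CQ$. So $\log\mathcal D$ exceeds its tangent plane at $X$ by at most $CRQ$.

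On the other hand, $(\log\Gamma)''(k+1)\ge1/(k+1)\ge1/2n$, so $U_0$ exceeds its tangent plane by at least $cnQ$. For small $\delta$ it follows that $\frac12U_0-\log\mathcal D$ lies, on all of $\Omega$, above its tangent plane at every point of $\mathcal S$.

iii) This allows a comparison with a convex action. Let $\tilde U$ be $\frac12U_0$ plus the supremum of these tangent planes. It is convex, it satisfies $\tilde U\le U$ on $\Omega$, and it equals $U$ on $\mathcal S$. Let $\tilde\mu$ be the probability measure proportional to $e^{-\tilde U}$ on $\Omega$, and let $\mu$ be $\tilde\mu$ conditioned on $\mathcal W$.

On $\mathcal W$ the function $\tilde U-cn|X|^2$ is convex. The concentration inequality for uniformly log-concave measures [21] then states that every function $f$ with Lipschitz constant one satisfies

$$\mu\big(|f-\langle f\rangle_\mu|\ge s\big)\le2e^{-cns^2}.\tag{19}$$

The measure $\mu$ is invariant under the lattice symmetries that preserve $A$. These act transitively on links, so $\langle X\rangle_\mu=X_0$. By (19), $\mu(\Omega_{1/40})\ge1-CVe^{-cn}$. By Prékopa's theorem [21], $\log\tilde\mu(\Omega_s)$ is concave in $s$. Extrapolating from $s=1/40$ and $s=1/20$ to $s=CV$ gives $\tilde\mu(\mathcal W)\ge1-CV^2e^{-cn}$.

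We must also show that $\mathcal S$ carries most of the weight. By (17), the functions $\min(\Theta,2)$ and $(2-\Theta)_+\log(\pi_x/\pi_{x'})$ have Lipschitz constant $C\sqrt R$ on all of $\mathcal W$. For even sites $x,x'$ the latter have mean zero by translation invariance. By (19), they are all smaller than $1/4$ except with negligible probability.

The equation $\pi\mathcal L=0$ places each $\log\pi_y$ within $0.2$ of the range of $\log\pi$ on the even sites. If $1\le\Theta\le3/2$, one of the above functions would therefore be at least $0.3$. So this range of $\Theta$ has negligible probability. Since $\min(\Theta,2)$ is concentrated within $1/4$ of its mean, that mean cannot equal $5/4$.

The same argument applies to $X_0+t(X-X_0)$ for each $0\le t\le1$. The mean of $\min(\Theta,2)$ is continuous in $t$ and equals $|\bar\tau|$ at $t=0$. It therefore stays below $5/4$. Consequently $\Theta<3/2$, and then $\Theta<1$, except with negligible $\mu$-probability. In particular $\tilde\mu(\mathcal S)\ge1/2$.

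The true density is bounded by a constant times $e^{-\tilde U}$, with equality on $\mathcal S$. So the true conditional probability of any event in $\Omega$ is at most twice its $\tilde\mu$-probability.

For arbitrary $x\in A$ and $y\in B$, the quantity $\log(r_xr_y/b)$ is a linear function of $\tau$ of norm at most $\sqrt R$. Its $\mu$-mean is $\bar\tau$. We apply (19) to these functions and to the $\eta_e$, and integrate over $\bar\tau$. Let $P_\alpha(\rho)$ be the probability in problem $\alpha$ that the extremal potential with a random root is flat and that $\|\eta\|_\infty\le\rho$. We have shown that, for $\rho_0=10^{-8d-2}$, the average of $1-P_\alpha(\rho_0)$ over $\alpha$ is negligible. We fix one $\alpha$ for which it is negligible.

iv) We now show that $\alpha$ can be shifted by currents around plaquettes; this step is not needed for $d=1$. The current $\omega_\square$ takes the values $1,-1,1,-1$ on the four links of a plaquette. Suppose that $\alpha'-\alpha=\sum\theta_\square\omega_\square$ with real coefficients, where the plaquettes have no links in common. For $\rho_0\le\rho\le10^{-3}$ we claim that

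$$P_{\alpha'}(10\rho)\ge(1-CVe^{-cn})\,P_\alpha(\rho).\tag{20}$$

Fix $o$, $F$ and $h$ in (8), and group the flows into classes modulo these plaquette currents. In each class that contributes to $P_\alpha(\rho)$, choose a flow $k^*$ with $\|\eta\|_\infty\le\rho$. The factor $\prod q_e^{k_e}$ depends only on $\partial k$. The weight of $k^*+\sum s_\square\omega_\square$ is therefore a constant times a product over plaquettes of functions

$$\varphi(s)=\frac1{\Gamma(a_1+s)\Gamma(a_2-s)\Gamma(a_3+s)\Gamma(a_4-s)},\qquad|a_i-b|\le2\rho b .$$

Integers $|s_\square|\le9\rho b$ cover all terms of the class in $P_\alpha(\rho)$. Values $s_\square\in\theta_\square+\mathbb Z$ in the same range give terms of $P_{\alpha'}(10\rho)$, and different classes give different terms. It is thus enough to show that the sum of $\varphi$ over $\theta+\mathbb Z$ in this range equals its integral up to a factor $1+O(e^{-cn})$, for every $\theta$.

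On this range $-(\log\varphi)''$ is of order $1/b$, and the maximum of $\varphi$ lies in $|s|\le2\rho b$. So the integral is at least $c\max\varphi$, while $\varphi\le e^{-cn}\max\varphi$ near the end points. The product formula $|\Gamma(a)/\Gamma(a+it)|^2=\prod_{j\ge0}(1+t^2/(a+j)^2)$ gives $|\varphi(s+it)|\le\varphi(s)e^{Ct^2/b}$.

Write the sum as the integral of $\varphi(z)\cot(\pi(z-\theta))/2i$ around a rectangle of half-height $cb$, whose vertical sides pass midway between poles. On the contour the cotangent equals $\mp i+O(e^{-2\pi|{\rm Im}\,z|})$. The constant term gives the integral of $\varphi$, and the remainder is $O(e^{-cn})\max\varphi$. This proves (20).

The plaquettes can be divided into at most $8d$ families without common links. Applying (20) once for each family shows that $1-P_{\alpha'}(10^{-2})$ is negligible whenever $\alpha'-\alpha$ is any real combination of plaquette currents.

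At the cost of a factor $V$ in the failure probability, the extremal potentials $h^{(o)}$ are then flat for all roots at once. Any potential satisfies $h_v-h_o\ge h^{(o)}_v$. Taking $(v,o)=(x,y)$ and $(y,x)$ shows that all potentials are flat.

v) It remains to include the sources $\sigma$ and the currents that wind around the torus. Let $\beta$ be an integer link field with $\partial\beta=n+\sigma$. Problem $\beta$ is the one that appears in C.

The electrical current $\gamma^0$ with $\partial\gamma^0=\sigma$ is a sum of $\frac12\sum|\sigma_v|$ unit currents. Each has norm at most $\sqrt R$ and entries of size at most one. The conserved current $\beta-\gamma^0-\alpha$ is a combination of plaquette currents and $d$ uniform currents. A uniform current of unit total flux has squared norm $L^{2-d}\le CR$, and it differs from an integer loop by plaquette currents. Modulo integer conserved currents we can therefore write $\beta=\alpha'+\gamma$, with $\alpha'$ as in step iv) and

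$$|\gamma|^2\le CR\,\delta^{-2}\log^2N=Cn\log N,\qquad|\gamma_e|\le C\delta n\le b/8 .$$

Consider the event that problem $\alpha'$ has a ground state with $\|\eta\|_\infty\le10^{-2}$ and only flat potentials. By (6), it depends only on the $g_e(s)$ with $s\ge b/2$. If it occurs for the shifted processes $g_e(s+\gamma_e)$, then $k+\gamma$ solves problem $\beta$ with the same potentials.

For $s\ge b/2$, the shifted processes have density $\prod_eg_e(b/2)^{\gamma_e}\,\Gamma(b/2)/\Gamma(b/2+\gamma_e)$ with respect to the original ones. Its second moment is

$$\prod_e\frac{\Gamma(b/2+2\gamma_e)\,\Gamma(b/2)}{\Gamma(b/2+\gamma_e)^2}\le e^{C|\gamma|^2/n}\le N^C,$$

where $C$ depends only on $d$. By the Cauchy–Schwarz inequality the failure probability remains negligible. This completes the proof of C, and hence of A.

The condensate determines only the average spectral density, but C also fixes the correlations between the smallest eigenvalues. We borrow from Tao and Vu [9] the idea of reading them off from a small block of the inverse. Let $\nu=0$ and $Y=T^{-1}$, which exists almost surely. Let $\chi$ be an independent standard complex Gaussian vector.

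Send the masses on the even sites to zero with $m_B$ fixed. The field $\phi$ then tends to $Y^\dagger m_B^{1/2}\chi$ in distribution. In the flow problem the monomers eventually disappear, after which $r$ is a potential of the massless problem. By C, the squared norms of $Y^\dagger m_B^{1/2}\chi$ on the even sites agree within a factor $e^{2\epsilon}$, except with negligible probability. This bound is uniform in $m_B$, so it persists when some of the $m_y$ tend to zero. Exchanging the sublattices gives the same statement for $Y\chi$.

Let $\Pi_0$ project onto one even site and $\Pi_1$ onto its $2d$ neighbors. Take $(Z,\Pi,t)$ to be either $(Y,\Pi_1,V/4d)$ or $(Y^\dagger\Pi_1,\Pi_0,V/2)$. In both cases $H=tZ^\dagger\Pi Z-Z^\dagger Z$ satisfies $|\chi^\dagger H\chi|\le C\delta|Z\chi|^2$, except with negligible probability.

For fixed $T$, the variable $\chi^\dagger H\chi$ has second moment $({\rm tr}H)^2+{\rm tr}H^2$. Its fourth moment is at most a universal constant times the square of this. By the Paley–Zygmund inequality, its modulus is at least half its root mean square with some universal probability $c_0>0$. By Markov's inequality, $|Z\chi|^2\le(3/c_0)\,{\rm tr}Z^\dagger Z$ with probability at least $1-c_0/3$. Outside a negligible set of $T$, some $\chi$ satisfies all three inequalities. Hence $\|H\|+|{\rm tr}H|\le C\delta\,{\rm tr}Z^\dagger Z$.

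Let $1/\varsigma_1\ge\dots\ge1/\varsigma_n$ be the nonzero singular values of $\Pi_1Y\Pi_0$. Applying Weyl's inequality in both cases gives, for $j\le n$,

$$\left|\frac1{(N\Sigma\lambda_j)^2}-\frac1{4n\varsigma_j^2}\right|\le\frac{C\delta}{n}\sum_{i=1}^n\frac1{\varsigma_i^2}.\tag{21}$$

The distribution of the $\varsigma_i$ is known exactly. The rows of $T$ at the chosen site have the form $G\Pi_1$, where $G$ is an $n\times2dn$ Gaussian matrix. The kernel $\mathcal N$ of the other rows has dimension $n$ and is independent of $G$. The matrix $Y\Pi_0$ maps into $\mathcal N$, and $G\Pi_1Y\Pi_0$ is the identity on the chosen site. So $\Pi_1Y\Pi_0$ is the inverse of the restriction of $G$ to $\Pi_1\mathcal N$. This restriction is an $n\times n$ Gaussian matrix.

The $2\sqrt n\,\varsigma_j$ are therefore exactly the rescaled eigenvalues of the chGUE, which converge jointly as $n\to\infty$ [3]. Moreover, $n\varsigma_1^2$ is exponentially distributed [22]. By interlacing, $\sum_{i\ge2}\varsigma_i^{-2}$ is bounded by the corresponding sum for an $n\times(n-1)$ Gaussian matrix, whose mean is $n-1$. So the right side of (21) tends to zero in probability, which proves B.

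In conclusion, the curve (1) holds for a gauge invariant nearest-neighbor Dirac operator, with a relative error of order $\sqrt{\log N/n}$ in four dimensions. For index zero the smallest eigenvalues have the joint distribution of the chGUE. The proof does not cover full lattice QCD. The links are Gaussian rather than unitary, there is no plaquette action or fermion determinant, and the number of colors has to grow faster than $\log V$. For $d\ge3$ we expect (1) to hold also at fixed large $n$, with a renormalized $\Sigma$, but we have not proved this. By (7), that question is now one about the ground state of a classical monomer-dimer model.
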